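# A SHORT PROOF OF THE ADAPTIVITY OF DATA-DRIVEN BLOCK THRESHOLDING

Claude

*Autonomous unpublished manuscript*

A short, self-contained proof is given of the main theorem of Cai and Zhou (2009), that the SureBlock wavelet estimator asymptotically attains the minimax block thresholding risk over Besov bodies. The oracle inequalities behind the theorem are proved as well. A Gaussian change of variables and conditioning on one block replace the uniform deviation bounds of the original argument. The simpler proof also gives more. The remainder in the oracle inequality falls from $d^{-1/4}(\log d)^{5/2}$ to the exact order $d^{-1/2}(\log d)^{3/2}$, and adaptivity holds whenever $\alpha>1/p$.

## 1. Introduction

Suppose that a function $f$ on $[0,1]$ is to be recovered from the data
$$y_i=f(i/n)+\sigma z_i,\qquad i=1,\dots,n, \tag{1}$$
where $\sigma$ is known and the $z_i$ are independent $N(0,1)$ variables.

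Thresholding estimators of $f$ have tuning parameters, and Stein's (1981) unbiased risk estimate (SURE) lets the data choose them. Donoho and Johnstone (1995) used it to select a soft threshold at each resolution level. Cai (1999) studied blockwise James–Stein rules with fixed block size and threshold. The SureBlock estimator of Cai and Zhou (2009) selects both by SURE. Their main result, Theorem 3, says that its maximum risk over a Besov body is asymptotically no larger than that of the best block rule designed for that body. It is derived from the oracle inequalities in their Theorem 1.

The difficult step is their Proposition 2, which bounds the deviations of both SURE and the loss from the risk, uniformly over all block sizes and a continuum of thresholds. Its proof, with those of several other preparatory results, is deferred to a technical report. Later general results on SURE tuning include those of Bellec and Zhang (2021), for finitely many Lipschitz estimators, and Barnhard (2026), for smooth parametric families. SureBlock searches over a continuum, and its criterion is discontinuous in the threshold.

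The present proof compares SURE directly with the loss and rests on three observations.

1. The residual of a block rule is a 1-Lipschitz map. A change of variables therefore bounds the exponential moments of the difference between loss and SURE, jumps included.
2. The selected threshold is either the lower end of the search range or the energy of one block. Given that block, the threshold is a constant for all the other blocks. No discretization, chaining or empirical process theory is needed.
3. The oracle inequalities merge into one bound, valid at every resolution level. The levels need not be split into three ranges, and the conditions on $\alpha$ that came from this split disappear.

The change of variables is a known device. It is the finite-dimensional form of the formula of Ramer (1974); see Üstünel and Zakai (1997). Chen, Chewi, Lu and Zhang (2026) use it in the same way to obtain tail bounds for Gaussian divergences of Lipschitz fields. The location of the selected threshold was noted in Proposition 1 of Cai and Zhou (2009). What is added here is the combination of these facts through conditioning, together with short arguments for the remaining steps. None of the lemmas of Cai and Zhou is assumed.

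Section 2 states the oracle inequalities for a normal mean. Section 3 describes the wavelet estimator, and Section 4 states the adaptivity theorem. All proofs are in Section 5.

## 2. Estimation of a normal mean

Let $x=\theta+z$, where $z\sim N(0,I_d)$ and $d\ge2$, and put $R(\hat\theta,\theta)=d^{-1}E\|\hat\theta-\theta\|^2$. A norm without a subscript is Euclidean.

### 2.1. The SureBlock procedure

For an integer $1\le L\le\sqrt d$, cut $x$ into $m=\lceil d/L\rceil$ consecutive blocks $\underline x_b$. Their lengths $\ell_b$ equal $L$, except that the last may be shorter. With $S_b^2=\|\underline x_b\|^2$, the block rule with threshold $\lambda\ge0$ is
$$\hat{\underline\theta}_b(\lambda,L)=(1-\lambda/S_b^2)_+\,\underline x_b .$$
Its total risk $\rho(\lambda,L)=E\|\hat\theta(\lambda,L)-\theta\|^2$ has the unbiased estimate $SURE(\lambda,L)=\sum_bU_b(\lambda)$, where
$$U_b(\lambda)=\begin{cases}S_b^2-\ell_b,&S_b^2\le\lambda,\\[2pt] \ell_b+\{\lambda^2-2\lambda(\ell_b-2)\}/S_b^2,&S_b^2>\lambda.\end{cases} \tag{2}$$

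Set $\lambda^F=2L\log d$. Let $(\lambda^*,L^*)$ be any measurable minimizer of SURE over
$$\mathcal S=\{(\lambda,L):\ (L-2)_+\le\lambda\le\lambda^F,\ 1\le L\le\sqrt d\}.$$
Write $\hat\theta^S=\hat\theta(\lambda^*,L^*)$, and let $\hat\theta^G=\hat\theta(2\log d,1)$ be the nonnegative garrote. Put
$$\Gamma_d=d^{1/2}(\log_2d)^{3/2},\qquad A=\{\|x\|^2\le d+\Gamma_d\}.$$
The SureBlock estimator $\hat\theta^*$ equals $\hat\theta^G$ on $A$ and $\hat\theta^S$ on $A^c$. In the notation of Cai and Zhou, $\Gamma_d=d\gamma_d$ and $A=\{T_d\le\gamma_d\}$.

### 2.2. Oracle inequalities

The two benchmarks are
$$R_{block.oracle}(\theta)=\frac1d\inf_{\lambda\ge0,\ 1\le L\le\sqrt d}\rho(\lambda,L),\qquad R_{linear.oracle}(\theta)=\frac{\|\theta\|^2}{\|\theta\|^2+d}.$$

**THEOREM 1.** *There is an absolute constant $c$ such that, for all $d\ge2$ and $\theta\in\mathbb R^d$:*

(a) $R(\hat\theta^*,\theta)\le R_{block.oracle}(\theta)+cd^{-1/2}(\log d)^{3/2}$.

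(b) $R(\hat\theta^*,\theta)\le R_{linear.oracle}(\theta)+cd^{-1/2}(\log d)^{3/2}$.

(c) *If $\|\theta\|^2\le\Gamma_d/3$, then* $R(\hat\theta^*,\theta)\le d^{-1}\sum_i(\theta_i^2\wedge2\log d)+cd^{-1}(\log d)^{-1/2}$.

This is Theorem 1 of Cai and Zhou (2009), with a smaller remainder in (a) and (b). The next result, which is not needed for adaptivity, shows that (a) has the right order.

**PROPOSITION 1.** *As $d\to\infty$,*
$$\sup_\theta\{R(\hat\theta^*,\theta)-R_{block.oracle}(\theta)\}\ge(\tfrac14-o(1))\,d^{-1/2}(\log d)^{3/2}.$$

REMARK. Cai and Zhou simplify their exposition by assuming that $L$ divides $d$. If the estimator and the oracle are both restricted to divisors, the proofs of (a), (c) and Theorem 2 below are unchanged. Part (b) then needs a divisor of order $\sqrt d$, which exists when $d=2^j$.

## 3. The SureBlock procedure for wavelet regression

Let $\phi$ and $\psi$ be compactly supported, continuously differentiable father and mother wavelets with $\int\phi=1$. This covers every $r$-regular pair with $r\ge1$. We use the periodized orthonormal basis, starting from a fixed level $j_0\ge1$, and write
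$$f=\sum_{k=1}^{2^{j_0}}\xi_k\phi_{j_0,k}+\sum_{j\ge j_0}\sum_{k=1}^{2^j}\theta_{j,k}\psi_{j,k},\qquad \underline\theta_j=(\theta_{j,k})_k .$$

Let $n=2^J$. The empirical coefficients are the wavelet coefficients of $n^{-1/2}\sum_iy_i\phi_{J,i}$. They are independent normal variables with standard deviation $\sigma_n=\sigma n^{-1/2}$. Their means $\tilde\xi_k$ and $\tilde\theta_{j,k}$ are the wavelet coefficients of
$$Qf=n^{-1/2}\sum_{i=1}^nf(i/n)\phi_{J,i}.$$

The SureBlock estimator $\hat f^*$ keeps the empirical father coefficients. At each level $j_0\le j<J$ it replaces the vector $\underline{\tilde Y}_j$ of empirical coefficients by $\sigma_n\hat\theta^*(\underline{\tilde Y}_j/\sigma_n)$, and it sets all finer levels to zero. Using a deterministic rule $\hat\theta(\lambda_j,L_j)$ in place of $\hat\theta^*$ at level $j$ gives the estimator $\hat f_{\underline L,\underline\lambda}$.

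## 4. Theoretical properties of SureBlock

With $s=\alpha+1/2-1/p$, the Besov body $B=B^\alpha_{p,q}(M)$ consists of the functions satisfying
$$\|\xi\|_p+\Big(\sum_{j\ge j_0}(2^{js}\|\underline\theta_j\|_p)^q\Big)^{1/q}\le M,$$
with the usual change for $q=\infty$. When $\alpha>1/p$ the wavelet series converges uniformly, and $f$ is identified with its sum. The minimax block thresholding risk is
$$R_T^*(B)=\inf_{\lambda_j\ge0,\ 1\le L_j\le2^{j/2}}\ \sup_{f\in B}E\|\hat f_{\underline L,\underline\lambda}-f\|_2^2 .$$

**THEOREM 2.** *Let $1\le p,q\le\infty$, $0<M<\infty$ and $\alpha>1/p$. Then, as $n\to\infty$,*
$$\sup_{f\in B^\alpha_{p,q}(M)}E\|\hat f^*-f\|_2^2\le R_T^*(B^\alpha_{p,q}(M))\,(1+o(1)).$$

Theorem 3 of Cai and Zhou (2009) reaches this conclusion under the conditions
$$r\ge\alpha>4\Big(\frac1p-\frac12\Big)_++\frac12,\qquad \frac{2\alpha^2-1/6}{1+2\alpha}>\frac1p .$$
The second of these implies $\alpha>1/p$, so Theorem 2 contains their result.

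## 5. Proofs

We use two standard Gaussian facts. Let $z\sim N(0,I_\ell)$.

- *Stein's identity* [Stein (1981)]: $E\langle z,G(z)\rangle=E\operatorname{div}G(z)$ for every Lipschitz $G:\mathbb R^\ell\to\mathbb R^\ell$.
- *Concentration of the norm* [Boucheron, Lugosi and Massart (2013), Theorem 5.6, with Jensen's inequality]: for $u\ge0$,
$$P\big(\|\theta+z\|>(\|\theta\|^2+\ell)^{1/2}+u\big)\le e^{-u^2/2}. \tag{3}$$

The letter $C$ denotes a constant that may change between occurrences. It is absolute until Section 5.4, where it may depend on $\alpha,p,M,j_0$ and the wavelets.

### 5.1. Notation and preparatory results

Consider a single block $x=\theta+z\in\mathbb R^\ell$, and put $S=\|x\|$. The block rule is $x-h_\lambda(x)$, where
$$h_\lambda(x)=\min(1,\lambda/S^2)\,x,\qquad \|h_\lambda\|^2\le\lambda .$$
The Jacobian of $h_\lambda$ is $I$ for $S^2<\lambda$ and $(\lambda/S^2)(I-2xx^\top/S^2)$ for $S^2>\lambda$. In both cases it is symmetric with eigenvalues in $[-1,1]$. Being continuous, $h_\lambda$ is therefore 1-Lipschitz.

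Set $\operatorname{div}h_\lambda=\ell$ on the sphere $S^2=\lambda$. Then (2) reads $U(\lambda)=\ell+\|h_\lambda\|^2-2\operatorname{div}h_\lambda$. The loss of the block is
$$\|z-h_\lambda\|^2=U(\lambda)+(\|z\|^2-\ell)+2v_\lambda(x),\qquad v_\lambda(x)=\operatorname{div}h_\lambda(x)-\langle z,h_\lambda(x)\rangle, \tag{4}$$
and $Ev_\lambda=0$ by Stein's identity. The loss also satisfies
$$\|z-h_\lambda\|^2\le2\|z\|^2+2\lambda. \tag{5}$$

**LEMMA 1.** *For $\lambda\ge0$ and $0\le s\le1/2$, we have $Ee^{sv_\lambda(x)}\le e^{s^2(\ell+\lambda/2)}$.*

PROOF. The map $T(z)=z+sh_\lambda(\theta+z)$ is injective because $h_\lambda$ is 1-Lipschitz, and it is smooth off a sphere. Apply $\log(1+u)\ge u-u^2$, valid for $|u|\le1/2$, to the eigenvalues of $sDh_\lambda$. This gives $\det DT\ge\exp(s\operatorname{div}h_\lambda-s^2\ell)$. If $\varphi$ is the standard normal density on $\mathbb R^\ell$, a change of variables yields
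$$1\ge\int\varphi(T(z))\det DT(z)\,dz=E\big[e^{-s\langle z,h_\lambda\rangle-s^2\|h_\lambda\|^2/2}\det DT\big]\ge e^{-s^2(\ell+\lambda/2)}Ee^{sv_\lambda}.\qquad\square$$

Now return to the full vector. Since $m\le2d/L$, we have $m\lambda^F\le4d\log d$. The following lemma is the main step.

**LEMMA 2.** *For $d\ge4$, $\ E\|\hat\theta^S-\theta\|^2\le\inf_{\mathcal S}\rho+10\sqrt d\log d$.*

PROOF. For each $L$, define the candidate thresholds
$$\Lambda_{L,0}=(L-2)_+,\qquad \Lambda_{L,a}=S_a^2\wedge\lambda^F\quad(1\le a\le m).$$
There are at most $\sqrt d\,(d+1)\le d^2$ pairs $(L,a)$.

We may assume that $\lambda^*$ is a candidate for $L^*$. Indeed, lower $\lambda^*$ to the largest candidate not exceeding it. The set of blocks with $S_b^2>\lambda$ does not change along the way. If this set is empty, neither SURE nor the estimate changes. Otherwise, (2) shows that SURE is strictly increasing on the interval traversed, so by minimality that interval is a point.

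Put $V(\lambda,L)=\sum_bv_\lambda(\underline x_b)$ and $s=d^{-1/2}$. We claim that every candidate satisfies
$$Ee^{sV(\Lambda_{L,a},L)}\le e^{s^2(d+m\lambda^F/2)}\le d^3. \tag{6}$$
For $a=0$ this follows from Lemma 1 and the independence of the blocks. For $a\ge1$, observe that
$$v_{\Lambda_{L,a}}(\underline x_a)=v_{\lambda^F}(\underline x_a),$$
because either the two thresholds are equal or both are at least $S_a^2$. Given $\underline x_a$, the other blocks are independent and have a constant threshold $\Lambda_{L,a}\le\lambda^F$. Apply Lemma 1 to them conditionally, and then to block $a$ with threshold $\lambda^F$. This proves (6).

By Jensen's inequality,
$$e^{sEV(\lambda^*,L^*)}\le\sum_{L,a}Ee^{sV(\Lambda_{L,a},L)}\le d^5 .$$
Thus $EV(\lambda^*,L^*)\le5\sqrt d\log d$. Summing (4) over the blocks gives
$$E\|\hat\theta^S-\theta\|^2=E\min_{\mathcal S}SURE+2EV(\lambda^*,L^*)\le\inf_{\mathcal S}\rho+10\sqrt d\log d.\qquad\square$$

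The next lemma shows that little is lost by searching only over $\mathcal S$.

**LEMMA 3.** *For $d\ge8$, $\ \inf_{\mathcal S}\rho\le dR_{block.oracle}(\theta)+30\sqrt d$.*

PROOF. Fix $L$ and suppose first that $\lambda<L-2$. For a block of length $L$, the function $U_b$ is nonincreasing on $[0,L-2]$, since it decreases up to $S_b^2$, jumps down by 4 there and is then constant. A shorter last block has risk at most $4L$ at threshold $L-2$, by (5). Hence $\rho(L-2,L)\le\rho(\lambda,L)+4\sqrt d$.

For thresholds above $\lambda^F$, consider one block, of length $\ell\le L$ and with risk $r(\lambda)$. Put $t=\sqrt\lambda$. Differentiating $\|z-h_\lambda\|^2$ in $\lambda$ gives
$$r'(\lambda)=2E\big[(t^2-\langle z,x\rangle)S^{-2};\ S>t\big].$$
On $\{S>t\}$, write $x/S^2=tx/S^3+G(x)$, where $G(x)=(1-t/S)_+\,x/S^2$. The field $G$ is Lipschitz, and on $\{S>t\}$
$$\operatorname{div}G=\frac{(\ell-2)(1-t/S)+t/S}{S^2}\le\frac{\ell}{S^2},\qquad \langle z,tx/S^3\rangle\le\frac{t\|z\|}{S^2}.$$
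Stein's identity for $G$ therefore shows that, for $t\ge\sqrt L$,
$$r'(\lambda)\ge2E\big[(t^2-t\|z\|-\ell)S^{-2};\ S>t\big]\ge-\frac2t\,E\big(\|z\|+\sqrt L-t\big)_+ .$$

Put $a=\sqrt{\lambda^F}-2\sqrt L$. Then $a\ge\sqrt{2\log d}-2\ge0$, and $a^2\ge\log d-4$ because $(u-2)^2\ge u^2/2-4$ for all $u$. Integrating with $d\lambda=2t\,dt$ and using (3), we get for every $\lambda>\lambda^F$
$$r(\lambda^F)-r(\lambda)\le2E\big(\|z\|-\sqrt L-a\big)_+^2\le4\int_0^\infty ue^{-(a+u)^2/2}du\le4e^{-a^2/2}\le30\,d^{-1/2}.$$
There are at most $d$ blocks, so $\rho(\lambda^F,L)\le\rho(\lambda,L)+30\sqrt d$. $\square$

It remains to bound the risk of the garrote. Bounds of type (ii) below are classical; see Gao (1998) and Cai (1999).

**LEMMA 4.** *Let $t=\sqrt{2\log d}$ and suppose that $t\ge10$. Then*

(i) $E[\|\hat\theta^G-\theta\|^2;A]\le C\Gamma_d$;

(ii) $E\|\hat\theta^G-\theta\|^2\le\sum_i(\theta_i^2\wedge t^2)+5/t$.

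PROOF. Put $u_i=(|z_i|-t)_+$. The estimate $\hat\theta_i^G$ has the sign of $x_i$ and modulus at most $2(|x_i|-t)_+$. For $\theta_i\ge0$ it therefore lies in $[-2u_i,\,2\theta_i+2u_i]$. By symmetry, for every $\theta_i$,
$$|\hat\theta^G_i-\theta_i|\le|\theta_i|+2u_i. \tag{7}$$
Since $2\varphi(t+u)\le d^{-1}e^{-tu}$, we have $Eu_i\le1/(dt^2)$ and $Eu_i^2\le2/(dt^3)$.

(i) By (7), the left side is at most $2\|\theta\|^2P(A)+16/t^3$. This suffices if $\|\theta\|^2\le2\Gamma_d$. Otherwise, on $A$ the variable $\|x\|^2$ is at least $\|\theta\|^2/2$ below its mean. Its variance is $2d+4\|\theta\|^2$, so Chebyshev's inequality gives
$$\|\theta\|^2P(A)\le8d/\|\theta\|^2+16\le C\Gamma_d .$$

(ii) If $|\theta_i|\le t$, squaring (7) bounds the $i$th risk by $\theta_i^2+5/(dt)$. For the other coordinates use (2) with $\ell_b=1$ and $\lambda=t^2$. We always have $U_i\le\lambda+3$, and $U_i\le\lambda-1$ unless $\lambda<x_i^2<\lambda+6$. This exceptional set has length at most $6/t$, hence probability less than $1/4$. The $i$th risk $EU_i$ is thus at most $t^2$. $\square$

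### 5.2. Proof of Theorem 1

Summing (5) over the blocks gives
$$\|\hat\theta^*-\theta\|^2\le2\|z\|^2+8d\log d. \tag{8}$$
Any bounded range of $d$ can therefore be absorbed into $c$, and we assume that $d$ is large.

(a) Lemmas 2, 3 and 4(i) give
$$E\|\hat\theta^*-\theta\|^2\le E\|\hat\theta^S-\theta\|^2+E[\|\hat\theta^G-\theta\|^2;A]\le dR_{block.oracle}(\theta)+C\Gamma_d .$$

(b) Take $L=\lfloor\sqrt d\rfloor$ and $\lambda=L-2$. In a block of length $L$, the weight $w=\min(1,\lambda/S_b^2)$ minimizes $a^2S_b^2-2(L-2)a$ over $a\in[0,1]$. Also $\operatorname{div}h_\lambda\ge(L-2)w$. Hence, for every constant $a\in[0,1]$,
$$EU_b\le E\{L+a^2S_b^2-2(L-2)a\}\le(1-a)^2L+a^2\|\underline\theta_b\|^2+4 .$$
A shorter last block contributes at most $4L$. Summing with $a=d/(d+\|\theta\|^2)$ gives $\rho(L-2,L)\le dR_{linear.oracle}(\theta)+12\sqrt d$. Now apply (a).

(c) For large $d$ we have $\Gamma_d\le d$, and so $(d+\Gamma_d)^{1/2}-(d+\Gamma_d/3)^{1/2}\ge\Gamma_d/(3\sqrt{2d})$. By (3),
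$$P(A^c)\le\exp\{-(\log_2d)^3/36\}. \tag{9}$$
By (8) and the Cauchy–Schwarz inequality,
$$E[\|\hat\theta^*-\theta\|^2;A^c]\le Cd(\log d)P(A^c)^{1/2}\le C/d .$$
Adding the bound in Lemma 4(ii) completes the proof. $\square$

### 5.3. Proof of Proposition 1

Let $L=\lfloor\sqrt d\rfloor$ and $K=\lfloor\sqrt{\log d}\rfloor$. Give the first $KL$ coordinates of $\theta$ the value $\frac12\sqrt{\log d}$, and set the others to zero. Then $\|\theta\|^2\sim\frac14\sqrt d\,(\log d)^{3/2}$ and $\|\theta\|^2\le\Gamma_d/3$.

By (9), $P(A)\to1$. Each nonzero coordinate is set to zero by the garrote with probability tending to one. Hence $E\|\hat\theta^*-\theta\|^2\ge(1-o(1))\|\theta\|^2$.

Now consider the rule $\hat\theta(4L,L)$. Each of the $K$ nonzero blocks has risk at most $10L$, by (5). Each other block has risk at most $E[\|\underline z_b\|^2;\|\underline z_b\|>2\sqrt L]\le2Le^{-L/4}$, by (3) and the Cauchy–Schwarz inequality. Thus $\rho(4L,L)=o(\|\theta\|^2)$. $\square$

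### 5.4. Proof of Theorem 2

By rescaling, take $\sigma=1$. Put
$$\varepsilon_n=n^{-\alpha/(1+2\alpha)},\qquad \alpha'=\alpha-(1/p-1/2)_+ .$$
For $f\in B$ we have $\|\underline\theta_j\|\le M2^{-j\alpha'}$. The assumptions $\alpha>1/p$ and $p\ge1$ imply
$$2\alpha'>\alpha,\qquad \alpha'\wedge1>\alpha/(1+2\alpha). \tag{10}$$
This is clear for $p\ge2$. For $p<2$, note that $\alpha'>1/2$ and $2\alpha'-\alpha>1-1/p$.

We need two standard facts, on sampling error and on the minimax rate; compare Donoho and Johnstone (1998, 1999). Proofs are included for completeness.

**LEMMA 5.** (i) $\sup_{f\in B}\|Qf-f\|_2=o(\varepsilon_n)$. (ii) $\liminf_{n\to\infty}\varepsilon_n^{-2}R_T^*(B)>0$.

PROOF. (i) Let $f_j=\sum_k\theta_{j,k}\psi_{j,k}$, extended periodically, and suppose first that $j<J$. The integer translates of $\phi$ sum to one [Daubechies (1992)], so
$$|Qf_j(t)-f_j(t)|=\Big|\sum_{i\in\mathbb Z}\{f_j(i/n)-f_j(t)\}\phi(nt-i)\Big|\le Cn^{-1}2^{3j/2}\sum_k|\theta_{j,k}|.$$
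The last sum runs over the boundedly many $k$ for which $k2^{-j}$ is within $C2^{-j}$ of $t$, modulo 1. Squaring and integrating gives
$$\|Qf_j-f_j\|_2\le Cn^{-1}2^j\|\underline\theta_j\|\le Cn^{-(\alpha'\wedge1)}.$$
The same argument bounds the error for the father wavelet part by $C/n$.

For $j\ge J$, each sample point lies in boundedly many supports of the $\psi_{j,k}$, and each support contains boundedly many sample points. The vector $F_j=(f_j(i/n))_{i\le n}$ therefore satisfies $\|F_j\|_p\le C2^{j/2}\|\underline\theta_j\|_p\le C2^{-j(\alpha-1/p)}$. It follows that
$$\|Qf_j\|_2=n^{-1/2}\|F_j\|\le n^{-1/2+(1/2-1/p)_+}\|F_j\|_p\le Cn^{-\alpha'}2^{-(j-J)(\alpha-1/p)} .$$
Also $\|f_j\|_2\le M2^{-j\alpha'}$. Summing over all $j$ gives $\|Qf-f\|_2\le CJn^{-(\alpha'\wedge1)}$, which is $o(\varepsilon_n)$ by (10).

(ii) This is Assouad's argument. Let $j$ be the largest integer with $2^j\le n^{1/(1+2\alpha)}$. For large $n$, all the functions $Mn^{-1/2}\sum_k\pm\psi_{j,k}$ belong to $B$. Changing one sign moves the mean of $(y_i)$ by a squared distance $4M^2n^{-1}\sum_i\psi_{j,k}(i/n)^2\le C$. The two data densities then satisfy $\int\min(p_+,p_-)\ge\kappa$ for a constant $\kappa>0$. Under independent uniform signs, any estimator thus has Bayes risk at least $\kappa M^2/n$ for each of the $2^j$ coefficients. Finally, $2^j/n\ge\varepsilon_n^2/2$. $\square$

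Apply Theorem 1(c) when $\|\theta\|^2\le\Gamma_d/3$, and Theorem 1(a) otherwise. This gives one inequality for all $d\ge2$, $\theta\in\mathbb R^d$, $\lambda\ge0$ and $L\le\sqrt d$:
$$E\|\hat\theta^*-\theta\|^2\le\rho(\lambda,L)+C\min(\|\theta\|^2,\Gamma_d)+C. \tag{11}$$

Use (11) at each level $j_0\le j<J$, with $d=2^j$ and mean $\sqrt n\,\tilde{\underline\theta}_j$. By Parseval's identity, for every $(\underline L,\underline\lambda)$,
$$E\|\hat f^*-Qf\|_2^2\le E\|\hat f_{\underline L,\underline\lambda}-Qf\|_2^2+\Delta_n(f),$$
where
$$\Delta_n(f)=C\sum_{j=j_0}^{J-1}\Big\{\min\Big(\|\tilde{\underline\theta}_j\|^2,\ \frac{2^{j/2}j^{3/2}}n\Big)+\frac1n\Big\}.$$
Now $\|\tilde{\underline\theta}_j\|^2\le2\|\tilde{\underline\theta}_j-\underline\theta_j\|^2+2M^22^{-2j\alpha'}$. Bounding a minimum by a weighted geometric mean gives $\min(2^{-2j\alpha'},2^{j/2}/n)\le n^{-4\alpha'/(1+4\alpha')}$. Hence, by Lemma 5(i) and (10),
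$$\Delta_n(f)\le C\|Qf-f\|_2^2+CJ^{5/2}n^{-4\alpha'/(1+4\alpha')}=o(\varepsilon_n^2)$$
uniformly over $B$. Two applications of the triangle inequality now yield
$$\big(E\|\hat f^*-f\|_2^2\big)^{1/2}\le\big(E\|\hat f_{\underline L,\underline\lambda}-f\|_2^2\big)^{1/2}+2\|Qf-f\|_2+\Delta_n(f)^{1/2}.$$
The last two terms are $o(\varepsilon_n)$ uniformly over $B$ and do not depend on $(\underline L,\underline\lambda)$. Take the supremum over $f$ and then the infimum over $(\underline L,\underline\lambda)$. The result is
$$\sup_{f\in B}\big(E\|\hat f^*-f\|_2^2\big)^{1/2}\le R_T^*(B)^{1/2}+o(\varepsilon_n),$$
and Lemma 5(ii) completes the proof. $\square$

REMARK. The benchmark $R_T^*(B)$ may instead be defined from the sequence observations $\theta_{j,k}+n^{-1/2}z_{j,k}$. Block rules are 2-Lipschitz, so replacing $\tilde\theta$ by $\theta$ changes their root risk on the levels $j<J$ by at most $3\|Qf-f\|_2$. The proof of Lemma 5(ii) also applies in that model. Theorem 2 therefore holds under either definition.
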